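\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\iten}{\mathbin{\widehat{\otimes}_\varepsilon}}
\newcommand{\mt}{\operatorname{mt}}

\begin{document}

\title[Pe\l czy\'nski's conjecture for injective squares]
{Nonseparable measures and Pe\l czy\'nski's conjecture for injective squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pe\l czy\'nski's conjecture is undecidable at $\omega_1$. It is even consistent that a
compact space $K$ carries a nonseparable Radon measure while the space $P(K)$ of
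probability measures on $K$ is countably tight. We show that the dependence on set theory
disappears when one takes a square. In {\sf ZFC}, a compact space $K$ carries a nonseparable
measure if and only if $C(K\times K)$ contains $\ell_1(\omega_1)$, if and only if
$P(K\times K)$ contains the cube $[0,1]^{\omega_1}$. More generally, the dual ball of a
Banach space $X$ carries a nonseparable measure if and only if the injective square of $X$
contains $\ell_1(\omega_1)$, if and only if this square has $C([0,1]^{\omega_1})$ as a
quotient. The same holds for every cardinal of uncountable cofinality.

We also show that such measures are the only obstruction in several problems on products.
We determine when an injective tensor product contains $\ell_1(\omega_1)$ and when
$C(K\times L)$ has Corson's property (C), and we compute the tightness of $P(K\times L)$.
The injective square of $X$ has property (C) if and only if $P(B_{X^*})$ is countably tight.
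Finally, under {\sf CH}, we construct a Banach space $X$ whose dual ball carries a
nonseparable measure although $X^*$ does not contain $L_1(\{0,1\}^{\omega_1})$.
\end{abstract}

\maketitle

\section{Introduction}

For a separable Banach space $X$ three conditions are equivalent: $X$ contains $\ell_1$,
$X$ has $C([0,1])$ as a quotient, and $X^*$ contains $L_1([0,1])$ (\cite{pelczynski, hagler}).
Pe\l czy\'nski proved that for every infinite cardinal $\kappa$ a copy of $\ell_1(\kappa)$ in
$X$ gives a copy of $L_1(\{0,1\}^\kappa)$ in $X^*$, and he conjectured the converse. For
$X=C(K)$ and $\kappa=\omega_1$ this belongs to a broader problem: how can one recognize, from
the Banach space $C(K)$ or from the space $P(K)$ of Radon probability measures, that a compact
space $K$ carries a nonseparable measure?

Argyros proved the conjecture for $\kappa>\omega_1$, and also for $\kappa=\omega_1$ under
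{\sf MA}$+\neg${\sf CH} (\cite{argyros}). Under the latter hypothesis a compact space with a
nonseparable measure even maps onto $[0,1]^{\omega_1}$, as shown by Fremlin (\cite{fremlin}).
Under {\sf CH} the conjecture fails at $\omega_1$ by an example of Haydon (\cite{haydon}).
One could still hope that a nonseparable measure always makes $P(K)$ large in some weak sense.
Plebanek and Sobota showed in {\sf ZFC} that it forces $P(K\times K)$ to have uncountable
tightness (\cite{ps}). However, Koszmider and Silber constructed from $\diamondsuit$ a compact
space $K$ with a nonseparable measure for which $P(K)$ is countably tight (\cite{ks}).

Our main result says that much more than uncountable tightness appears in the square. The
whole of the separable theorem holds there, for all Banach spaces and without additional
axioms. Below, $X\iten Y$ is the injective tensor product, dual balls have the weak$^*$
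topology, and the type of a measure is its Maharam type.

\begin{theorem}\label{main}
Let $X$ be a Banach space and let $\kappa$ be a cardinal of uncountable cofinality.
The following are equivalent:
\begin{enumerate}
\item $B_{X^*}$ carries a Radon measure of type at least $\kappa$.
\item $C(M)$ is a quotient of $X\iten X$ for every compact $M$ of weight at most $\kappa$.
\item $X\iten X$ contains $\ell_1(\kappa)$.
\item $(X\iten X)^*$ contains $L_1(\{0,1\}^\kappa)$.
\item The dual ball of $X\iten X$ contains a homeomorphic copy of $[0,1]^\kappa$.
\end{enumerate}
\end{theorem}

In particular, Pe\l czy\'nski's conjecture is true for injective squares. Condition (1) holds
whenever $X^*$ contains $L_1(\{0,1\}^\kappa)$, so the copy of $\ell_1(\kappa)$ which the
conjecture predicts in $X$ can always be found in $X\iten X$. For compact spaces we obtain a
{\sf ZFC} answer to the problem stated above.

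\begin{corollary}\label{compact}
Let $K$ be a compact space and let $\kappa$ be a cardinal of uncountable cofinality.
The following are equivalent:
\begin{enumerate}
\item $K$ carries a Radon measure of type at least $\kappa$.
\item $C(K)^*$ contains $L_1(\{0,1\}^\kappa)$.
\item $C(K\times K)$ contains $\ell_1(\kappa)$.
\item $P(K\times K)$ contains an affinely homeomorphic copy of $P([0,1]^\kappa)$.
\item $P(K\times K)$ maps continuously onto $[0,1]^\kappa$.
\end{enumerate}
If $K$ is a compact convex subset of a locally convex space, these conditions hold if and only
if $C(K)$ itself contains $\ell_1(\kappa)$.
\end{corollary}

The principal case is $\kappa=\omega_1$. Here the example of \cite{ks} shows that the square
cannot be dropped from any of (3)--(5). For larger $\kappa$ the implication from (2) to (3) in
Corollary \ref{compact} already follows from \cite{argyros}. The square is nevertheless needed
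for the quotients in Theorem \ref{main}: the space $\ell_\infty(\kappa)$ satisfies (1), but it
is a Grothendieck space, so it does not have $C([0,1])$ as a quotient.

The proof uses measures on a product whose marginals are fixed. This idea comes from
\cite{ps}, where a transfinite sequence of such measures is constructed. It also appears in the
work of Plebanek, Rondo\v s and Sobota (\cite{prs}), who use a continuous family of such
measures to find a complemented copy of $C(G)$ in $C(K\times L)$ when $K$ and $L$ map onto a
compact group $G$. Our compact spaces need not map onto any nonmetrizable group. Instead we
find a multiplicative system in the $L_2$-closure of $B_X$ and form its Riesz products. They
give a family of measures parametrized continuously by $[-1,1]^\kappa$, and the linear term of
this family yields the quotient maps.

The construction works for two different spaces as well, and it is the only source of new
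copies of $\ell_1(\kappa)$ in injective tensor products.

\begin{theorem}\label{two-spaces}
Let $X$ and $Y$ be nonzero Banach spaces and let $\kappa$ be a regular uncountable cardinal.
Then $X\iten Y$ contains $\ell_1(\kappa)$ if and only if one of $X$, $Y$ contains
$\ell_1(\kappa)$ or both $B_{X^*}$ and $B_{Y^*}$ carry Radon measures of type at least $\kappa$.
\end{theorem}

A Banach space has property (C) of Corson if a family of its closed convex subsets has
nonempty intersection whenever all countable subfamilies do. Pol asked whether property (C) of
$C(K)$ and countable tightness of $P(K)$ pass from $K$ to $K\times K$ (\cite{pol-c, pol-sd}).
By \cite{ps} and \cite{ks} the answer is consistently negative. The next theorem describes
exactly when these properties are preserved. We write $t$ for tightness and $\mt(K)$ for the
supremum of the types of Radon measures on $K$.

\begin{theorem}\label{products}
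Let $K$ and $L$ be compact spaces.
\begin{enumerate}[label=(\alph*)]
\item $t(P(K\times L))=\max\big\{t(P(K)),\ t(P(L)),\ \min\{\mt(K),\mt(L)\}\big\}$.
\item $C(K\times L)$ has property (C) if and only if $C(K)$ and $C(L)$ have property (C) and at
least one of $K$, $L$ carries only separable Radon measures.
\end{enumerate}
\end{theorem}

That nonseparable measures on both factors are an obstruction here is the theorem of
\cite{ps}. Avil\'es, Mart\'\i nez-Cervantes, Rodr\'\i guez and Rueda Zoca extended it to Banach
spaces. They proved that if $X\iten X$ has property (C), then all measures on $B_{X^*}$ are
separable, provided that $X$ has the bounded approximation property or the separable
complementation property (Corollary 7.7 of \cite{tensor}). Theorem \ref{main} removes this
proviso, and leads to the following characterization.

\begin{theorem}\label{squares}
For a Banach space $X$ the following are equivalent:
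\begin{enumerate}
\item $X\iten X$ has property (C).
\item $X\iten Y$ has property (C) whenever $Y$ has property (C).
\item $C(B_{X^*})$ has property (C).
\item The dual ball of $X\iten X$ is countably tight.
\item The dual ball of $X\iten Y$ is countably tight whenever $B_{Y^*}$ is countably tight.
\item $P(B_{X^*})$ is countably tight.
\end{enumerate}
\end{theorem}

So property (C) of the square passes to all injective powers. Moreover, Pol's question whether
property (C) is equivalent to countable tightness of the dual ball (\cite{pol-c, pol-sd}) has a
positive answer in {\sf ZFC} for all injective squares. This was known for $C(K\times K)$
(\cite{ps}), and for all Banach spaces under {\sf PFA} (\cite{pfa}).

One may wonder if condition (1) of Theorem \ref{main} always means that $X^*$ contains
$L_1(\{0,1\}^\kappa)$, as it does for $X=C(K)$. For $\kappa=\omega_1$ this is so under
{\sf MA}$+\neg${\sf CH}. Indeed, $B_{X^*}$ then maps onto $[0,1]^{\omega_1}$ by \cite{fremlin},
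so $X$ contains $\ell_1(\omega_1)$ by a theorem of Talagrand (\cite{talagrand}). Our last result
shows that the question is undecidable. It is the only one of our results that uses an
additional axiom.

\begin{theorem}\label{example}
Assume {\sf CH}. There is a Banach space $X$ such that $B_{X^*}$ carries a nonseparable Radon
measure but $X^*$ does not contain $L_1(\{0,1\}^{\omega_1})$.
\end{theorem}

We leave two questions open.

\begin{question}$ $
\begin{enumerate}
\item Is it consistent that there is a Banach lattice as in Theorem \ref{example}?
\item Suppose that $B_{X^*}$ is countably tight and carries only separable Radon measures.
Does $X\iten X$ have property (C)?
\end{enumerate}
\end{question}

By Theorem \ref{products} the second question has a positive answer for $X=C(K)$.

\section{Preliminaries}

\subsection{Notation and terminology}

Compact spaces are Hausdorff and nonempty, Banach spaces are real, and measures on compact
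spaces are Radon. A Banach space \emph{contains} another one if it has a subspace isomorphic to
it. We write $\mu(f)$ for $\int f\,d\mu$, and $\langle f,g\rangle$ for the integral of $fg$ when
the measure is clear. The \emph{type} of $\mu\in P(K)$ is the density of $L_1(\mu)$, and $\mu$ is
\emph{separable} if its type is $\omega$. By convention, density and tightness are always
infinite.

A bounded family $(z_\alpha)_{\alpha<\kappa}$ is an \emph{$\ell_1(\kappa)$-basis} if there is
$c>0$ such that $\|\sum a_\alpha z_\alpha\|\geq c\sum|a_\alpha|$ for all finitely supported
$(a_\alpha)$. If an operator sends a bounded family to an $\ell_1(\kappa)$-basis, then that
family is an $\ell_1(\kappa)$-basis too. In particular, copies of $\ell_1(\kappa)$ lift from
quotients.

We regard a Banach space $X$ as a subspace of $C(B_{X^*})$. If $X\subseteq C(K)$ and
$Y\subseteq C(L)$ are closed subspaces, then $X\iten Y$ is the closed linear span in
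$C(K\times L)$ of the functions $(x\otimes y)(s,t)=x(s)y(t)$. Its norm does not depend on the
isometric embeddings used, and $C(K)\iten C(L)=C(K\times L)$.

\begin{fact}\label{representation}
Let $X\subseteq C(K)$. Every functional of norm at most one on $X\iten Y$ is given by a
probability measure on $K\times B_{Y^*}$.
\end{fact}

\begin{proof}
Extend the functional to a signed measure of norm at most one. Replace its negative part by the
image of that part under $(s,y^*)\mapsto(s,-y^*)$, taken with the positive sign. Then put the
missing mass at a point of the form $(s,0)$.
\end{proof}

\subsection{Tightness and property (C)}

A compact convex set $S$ has \emph{convex countable tightness} if every point in the closure of
a convex set $A\subseteq S$ is in the closure of a countable subset of $A$. Equivalently, every
point in the closure of an arbitrary $A\subseteq S$ is in the closed convex hull of a countable
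subset of $A$. We will use the following known results.

\begin{fact}\label{known}$ $
\begin{enumerate}[label=(\alph*)]
\item {\rm(Pol \cite{pol-c})} A Banach space has property (C) if and only if its dual ball has
convex countable tightness.
\item {\rm(Malykhin, see \cite[5.9]{juhasz})} A product of at most $\tau$ compact spaces of
tightness at most $\tau$ has tightness at most $\tau$.
\item {\rm(\cite[Section 3]{tensor})} A countable product of compact convex sets with convex
countable tightness has convex countable tightness.
\item {\rm(Shapirovski\u\i, see \cite[3.18]{juhasz})} Let $\kappa$ be uncountable and suppose
that a compact space $S$ does not map continuously onto $[0,1]^\kappa$. Then there are a point
$s\in S$ and fewer than $\kappa$ nonempty open sets such that every neighbourhood of $s$
includes one of them.
\end{enumerate}
\end{fact}

A continuous surjection between compact spaces is a closed map. Hence it does not increase
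tightness and, if it is affine, it preserves convex countable tightness. The ball $B_{C(K)^*}$
includes $P(K)$ and is a continuous image of $P(K)^2\times[0,1]$, so it has the same tightness
as $P(K)$. Recall also that $[0,1]^\kappa$ has tightness $\kappa$, that property (C) passes to
closed subspaces, and that $\ell_1(\omega_1)$ fails property (C).

\subsection{Types of measures}

The next two lemmas are essentially known (cf.\ \cite{dk} and Proposition 2.4 of \cite{mp}).
We prove them in the form we need.

\begin{lemma}\label{types}
Let $K$ and $L$ be compact spaces and let $\kappa$ be uncountable.
\begin{enumerate}[label=(\alph*)]
\item If $D\subseteq C(K)$ separates the points of $K$, then the type of $\mu\in P(K)$ equals the
density of $D$ in $L_1(\mu)$, and also its density in $L_2(\mu)$.
\item If $K\times L$ carries a measure of type at least $\kappa$, then so does $K$ or $L$.
\item If $Z\subseteq C(K)$ is a closed subspace and $B_{Z^*}$ carries a measure of type at least
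$\kappa$, then so does $K$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $p\in\{1,2\}$ and let $D_0\subseteq D$ be dense in $D$ for the norm of $L_p(\mu)$. Every
polynomial in elements of $D$ is almost everywhere equal to a function measurable with respect
to the $\sigma$-algebra generated by $D_0$. By the Stone--Weierstrass theorem the same is true
of every element of $L_1(\mu)$. So the type of $\mu$ is at most $|D_0|+\omega$. The other
inequality holds because the density of $L_p(\mu)$ is the type of $\mu$.

(b) Apply (a) to the set of continuous functions that depend on one variable. It follows that the
type of a measure on $K\times L$ is the larger of the types of its marginals.

(c) Define $q:P(K\times\{-1,1\})\to B_{Z^*}$ by $q(\nu)(z)=\int \epsilon z(s)\,d\nu(s,\epsilon)$.
This is a continuous surjection, so a given $\theta\in P(B_{Z^*})$ is the image of a measure
$\theta'$ on $P(K\times\{-1,1\})$. Define $\mu\in P(K)$ by
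$\mu(f)=\iint f(s)\,d\nu(s,\epsilon)\,d\theta'(\nu)$. Then $\theta(|z|)\leq\mu(|z|)$ for all
$z\in Z$. By (a) the type of $\theta$ does not exceed the type of $\mu$.
\end{proof}

\begin{lemma}\label{easy}
Let $Z$ be a Banach space and let $\kappa$ be uncountable. Each of the following conditions
implies that $B_{Z^*}$ carries a measure of type at least $\kappa$:
\begin{enumerate}[label=(\alph*)]
\item A closed subset of $B_{Z^*}$ maps continuously onto $[0,1]^\kappa$.
\item $Z$ contains $\ell_1(\kappa)$.
\item $Z^*$ contains $L_1(\{0,1\}^\kappa)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (a) take a measure whose image is the product measure on the cube. In case (b) let
$(z_\alpha)$ be an $\ell_1(\kappa)$-basis with constant $c$. By the Hahn--Banach theorem the
range of the map $z^*\mapsto(z^*(z_\alpha))_{\alpha<\kappa}$ on $B_{Z^*}$ includes
$[0,c]^\kappa$, so (a) holds.

In case (c) let $m$ be the product measure and let $J:L_1(m)\to Z^*$ be an embedding with
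$\|J\|\leq1$. Define $u:Z\to L_\infty(m)$ by $\langle uz,g\rangle=(Jg)(z)$. Since $J$ is
injective, $u[Z]$ is dense in $L_1(m)$. Identify $L_\infty(m)$ with $C(S)$, where $S$ is the
Stone space of the measure algebra, and view $m$ as a measure on $S$. Let $\theta$ be its image
under the map $s\mapsto u^*\delta_s\in B_{Z^*}$. Then $\theta(|z|)=\|uz\|_1$ for $z\in Z$, so
$\theta$ has type $\kappa$ by Lemma \ref{types}(a).
\end{proof}

\section{Multiplicative systems and their Riesz products}

In this section we extract a multiplicative system from a measure of large type
(Lemma \ref{existence}). We then use two such systems to produce a cube of measures on a
product (Proposition \ref{riesz}).

For a family $(h_\alpha)_{\alpha<\kappa}$ of functions or numbers and a finite
$F\subseteq\kappa$ we write $h_F=\prod_{\alpha\in F}h_\alpha$, with $h_\emptyset=1$. Sums over
$F$ run over all finite subsets of $\kappa$ unless indicated otherwise. The coordinate
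functions on $\{-1,1\}^\kappa$ are denoted by $w_\alpha$. Thus the $w_F$ are the Walsh
functions, which are orthonormal with respect to the product measure.

\begin{definition}
Let $\mu$ be a probability measure. A family $(h_\alpha)_{\alpha<\kappa}$ in the unit ball of
$L_\infty(\mu)$ is a multiplicative system if $\int h_F\,d\mu=0$ for every nonempty finite
$F\subseteq\kappa$.
\end{definition}

The proof of the following lemma begins with a standard closing-off argument, of the kind used
to construct projections in weakly compactly generated spaces.

\begin{lemma}\label{existence}
Suppose that $\kappa$ has uncountable cofinality, $\mu\in P(K)$ has type at least $\kappa$, and
$X\subseteq C(K)$ is a subspace separating the points of $K$. Let $W$ be the closure of $B_X$ in
$L_2(\mu)$. Then there are $\delta>0$ and a multiplicative system $(h_\alpha)_{\alpha<\kappa}$ in
$W$ such that $\|h_\alpha\|_2\geq\delta$ for all $\alpha<\kappa$.
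\end{lemma}

\begin{proof}
The set $W$ is convex, symmetric and weakly closed, and it lies in the unit ball of
$L_\infty(\mu)$. By Lemma \ref{types}(a) its density is at least $\kappa$. Call a closed subspace
of $L_2(\mu)$ small if its density is less than $\kappa$. By the assumption on the cofinality,
countably many small subspaces generate a small subspace.

We first show that $W\cap H^\perp\neq\{0\}$ for every small $H$. Put $H_1=H$. Given a small
$H_n$, let $P_n$ be the orthogonal projection onto it. Choose $D_n\subseteq W$ of cardinality
less than $\kappa$ such that $P_n[D_n]$ is dense in $P_n[W]$, and let $H_{n+1}$ be the closed
span of $H_n\cup D_n$. Let $H'$ be the closure of $\bigcup_nH_n$ and let $P$ be the orthogonal
projection onto $H'$.

For $w\in W$ pick $d_n\in D_n$ with $\|P_n(w-d_n)\|_2<1/n$. The sequence $(d_n)$ is bounded, it
lies in $H'$, and $\langle d_n,f\rangle\to\langle w,f\rangle$ for all $f\in\bigcup_nH_n$. So it
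converges weakly to $Pw$, and hence $Pw\in W$. As $H'$ is small, there is $w\in W\setminus H'$.
Then $(w-Pw)/2$ is a nonzero element of $W\cap H^\perp$.

It follows that there is $\delta>0$ such that for every small $H$ the set $W\cap H^\perp$ has an
element of norm at least $\delta$. Otherwise we could take a counterexample for each
$\delta=1/n$, and the small subspace generated by them would contradict what we have just proved.

Now choose by recursion $h_\alpha\in W$ with $\|h_\alpha\|_2\geq\delta$ which is orthogonal to
$h_F$ for all finite $F\subseteq\alpha$. If $\alpha=\max F$, then
$\int h_F\,d\mu=\langle h_\alpha,h_{F\setminus\{\alpha\}}\rangle=0$.
\end{proof}

The products $h_F$ need not be orthogonal. However, by a classical argument they are dominated
by the Walsh functions.

\begin{lemma}\label{bessel}
Let $(h_\alpha)_{\alpha<\kappa}$ be a multiplicative system for $\mu$. Then for
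$1\leq p<\infty$ and all finitely supported $(a_F)$ we have
$$\Big\|\sum_Fa_Fh_F\Big\|_p\leq\Big\|\sum_Fa_Fw_F\Big\|_p.$$
Consequently, $\sum_F\langle f,h_F\rangle^2\leq\|f\|_2^2$ for every $f\in L_2(\mu)$.
\end{lemma}

\begin{proof}
Let $G$ be a finite set that includes every $F$ with $a_F\neq0$. For $\epsilon\in\{-1,1\}^G$ put
$R(s,\epsilon)=\prod_{\alpha\in G}(1+\epsilon_\alpha h_\alpha(s))\geq0$. With $d\epsilon$
denoting the uniform probability, for $F\subseteq G$ we have
$$\int R(s,\epsilon)\,d\epsilon=1,\qquad \int w_F(\epsilon)R(s,\epsilon)\,d\epsilon=h_F(s),
\qquad\int R(s,\epsilon)\,d\mu(s)=1.$$
The last equality uses multiplicativity. By Jensen's inequality
$$\Big|\sum_Fa_Fh_F(s)\Big|^p\leq\int\Big|\sum_Fa_Fw_F(\epsilon)\Big|^pR(s,\epsilon)\,d\epsilon,$$
and integration over $s$ gives the first assertion. For $p=2$ it says that the operator
$(a_F)\mapsto\sum a_Fh_F$ from $\ell_2$ to $L_2(\mu)$ has norm at most one. The second assertion
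says the same about its adjoint.
\end{proof}

\begin{proposition}\label{riesz}
Let $(h_\alpha)_{\alpha<\kappa}$ and $(k_\alpha)_{\alpha<\kappa}$ be multiplicative systems for
$\mu\in P(K)$ and $\nu\in P(L)$ respectively. For $\rho\in[-1,1]^\kappa$, $f\in L_2(\mu)$ and
$g\in L_2(\nu)$ put
$$B_\rho(f,g)=\sum_F\rho_F\langle f,h_F\rangle\langle g,k_F\rangle.$$
\begin{enumerate}[label=(\alph*)]
\item $|B_\rho(f,g)|\leq\|f\|_2\|g\|_2$.
\item There is a continuous map $\rho\mapsto\lambda_\rho$ from $[-1,1]^\kappa$ to $P(K\times L)$
such that $\lambda_\rho(f\otimes g)=B_\rho(f,g)$ for all $f\in C(K)$ and $g\in C(L)$.
\item If $0<r\leq1$ and $\rho\in[-r,r]^\kappa$, then for every $\alpha<\kappa$
$$\big|B_\rho(h_\alpha,k_\alpha)-\rho_\alpha\|h_\alpha\|_2^2\|k_\alpha\|_2^2\big|\leq r^2.$$
\end{enumerate}
\end{proposition}

\begin{proof}
Lemma \ref{bessel} and the Cauchy--Schwarz inequality give
\begin{equation}\label{absolute}
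\sum_F|\langle f,h_F\rangle\langle g,k_F\rangle|\leq\|f\|_2\|g\|_2.
\end{equation}
This proves (a). It also shows that the series converges uniformly in $\rho$, so $B_\rho(f,g)$
is a continuous function of $\rho$.

For a finite $G\subseteq\kappa$ and $\varphi\in C(K\times L)$ define
$$\lambda_{\rho,G}(\varphi)=\iint\varphi(s,t)\prod_{\alpha\in G}
\big(1+\rho_\alpha h_\alpha(s)k_\alpha(t)\big)\,d\mu(s)\,d\nu(t).$$
This functional is positive. Expanding the product we get
$$\lambda_{\rho,G}(f\otimes g)=\sum_{F\subseteq G}\rho_F\langle f,h_F\rangle\langle g,k_F\rangle.$$
In particular $\lambda_{\rho,G}(1)=1$, so $\lambda_{\rho,G}\in P(K\times L)$. The functions
$f\otimes g$ span a dense subspace of $C(K\times L)$. Hence, as $G$ increases, the net
$(\lambda_{\rho,G})_G$ converges to some $\lambda_\rho\in P(K\times L)$ with
$\lambda_\rho(f\otimes g)=B_\rho(f,g)$. By the same density, $\rho\mapsto\lambda_\rho$ is
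continuous. This proves (b).

For (c) note that $\langle h_\alpha,1\rangle=0$ and $\langle h_\alpha,h_\beta\rangle=0$ for
$\beta\neq\alpha$. So the terms of $B_\rho(h_\alpha,k_\alpha)$ with $|F|\leq1$ add up to
$\rho_\alpha\|h_\alpha\|_2^2\|k_\alpha\|_2^2$. In all other terms $|\rho_F|\leq r^2$, and
\eqref{absolute} applies.
\end{proof}

\section{Constructing the quotient maps}

The functions $h_\alpha$ and $k_\alpha$ are only measurable. Since the estimate in Proposition
\ref{riesz}(a) does not depend on $\rho$, we can replace them by continuous functions with a
small error for all $\rho$ at once.

\begin{proposition}\label{quotient}
Suppose that $\kappa$ has uncountable cofinality and that both $K$ and $L$ carry measures of
type at least $\kappa$. Let $X\subseteq C(K)$ and $Y\subseteq C(L)$ be closed subspaces which
separate points.
\begin{enumerate}[label=(\alph*)]
\item There are $x_\alpha\in B_X$ and $y_\alpha\in B_Y$ such that
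$(x_\alpha\otimes y_\alpha)_{\alpha<\kappa}$ is an $\ell_1(\kappa)$-basis. If $K=L$ and $X=Y$,
one can take $x_\alpha=y_\alpha$.
\item For every compact $M$ of weight at most $\kappa$ there is a positive operator
$Q:C(K\times L)\to C(M)$ such that $Q1=1$ and $Q[X\iten Y]=C(M)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix $\mu\in P(K)$ and $\nu\in P(L)$ of type at least $\kappa$. Lemma \ref{existence} gives
multiplicative systems $(h_\alpha)$ and $(k_\alpha)$ in the $L_2$-closures of $B_X$ and $B_Y$,
and a number $0<c\leq 1$, such that $c_\alpha=\|h_\alpha\|_2^2\|k_\alpha\|_2^2\geq c$ for all
$\alpha<\kappa$. Put $r=c/4$ and choose $x_\alpha\in B_X$ and $y_\alpha\in B_Y$ with
$$\|x_\alpha-h_\alpha\|_2\leq r^2/2,\qquad\|y_\alpha-k_\alpha\|_2\leq r^2/2.$$
If $K=L$ and $X=Y$, we make the same choices on both sides.

By Proposition \ref{riesz}(a) the numbers $B_\rho(x_\alpha,y_\alpha)$ and
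$B_\rho(h_\alpha,k_\alpha)$ differ by at most $r^2$. So parts (b) and (c) of that proposition give
$$|\lambda_\rho(x_\alpha\otimes y_\alpha)-c_\alpha\rho_\alpha|\leq2r^2
\qquad\text{for }\rho\in[-r,r]^\kappa.$$
Let $z_\alpha=(rc_\alpha)^{-1}x_\alpha\otimes y_\alpha$. Then $\|z_\alpha\|\leq(rc)^{-1}$ and
\begin{equation}\label{key}
|\lambda_{r\sigma}(z_\alpha)-\sigma_\alpha|\leq\frac{2r}{c}=\frac12
\qquad\text{for all }\sigma\in[-1,1]^\kappa\text{ and }\alpha<\kappa.
\end{equation}

Given finitely supported $(a_\alpha)$, let $\sigma_\alpha$ be the sign of $a_\alpha$. By \eqref{key},
$$\Big\|\sum_\alpha a_\alpha x_\alpha\otimes y_\alpha\Big\|\geq
\sum_\alpha a_\alpha rc_\alpha\lambda_{r\sigma}(z_\alpha)\geq\frac{rc}2\sum_\alpha|a_\alpha|.$$
This proves (a).

For (b) let $(\varphi_\alpha)_{\alpha<\kappa}$ be dense in the unit ball of $C(M)$. The map
$\sigma:M\to[-1,1]^\kappa$ given by $\sigma(p)=(\varphi_\alpha(p))_{\alpha<\kappa}$ is
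continuous. So the formula
$$(Qz)(p)=\lambda_{r\sigma(p)}(z)$$
defines a positive operator $Q:C(K\times L)\to C(M)$ with $Q1=1$. By \eqref{key} we have
$\|Qz_\alpha-\varphi_\alpha\|\leq1/2$. Hence for every $\varphi\in C(M)$ there is
$z\in X\iten Y$ with $\|z\|\leq(rc)^{-1}\|\varphi\|$ and $\|\varphi-Qz\|\leq\frac34\|\varphi\|$.
Applying this successively to the remainders, we obtain an absolutely convergent series in
$X\iten Y$ whose sum is mapped to $\varphi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $K=B_{X^*}$ and $Z=X\iten X\subseteq C(K\times K)$. Proposition \ref{quotient}(b) shows that
(1) implies (2).

Assume (2) and let $Q:Z\to C(M)$ be onto, where $M=[-1,1]^\kappa$. The coordinate functions form
an $\ell_1(\kappa)$-basis of a subspace of $C(M)$, which gives (3). The adjoint $Q^*$ is a
weak$^*$ continuous isomorphic embedding of $C(M)^*$ into $Z^*$. The space $C(M)^*$ contains
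$L_1(\{0,1\}^\kappa)$ and its ball contains a copy of $M$, so we get (4) and (5).

Each of (3), (4) and (5) implies, by Lemma \ref{easy}, that $B_{Z^*}$ carries a measure of type
at least $\kappa$. By Lemma \ref{types}(c) so does $K\times K$, and by Lemma \ref{types}(b) so
does $K$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{compact}]
By Lemmas \ref{easy} and \ref{types}, each of (2), (3) and (5) implies (1), and so does the
presence of $\ell_1(\kappa)$ in $C(K)$.

Assume (1). A measure is a countable sum of homogeneous parts, and $\kappa$ has uncountable
cofinality. So $K$ carries a homogeneous measure of type at least $\kappa$, and (2) follows from
Maharam's theorem. Apply Proposition \ref{quotient} with $X=Y=C(K)$ and $M=[0,1]^\kappa$. Part
(a) gives (3). In part (b) the adjoint $Q^*$ is injective and maps $P(M)$ into $P(K\times K)$,
which gives (4). Since $M$ embeds into $P(M)$, (4) implies (5) by Tietze's theorem.

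Suppose finally that $K$ is convex and satisfies (1). Let $X\subseteq C(K)$ be the space of
affine continuous functions and take an $\ell_1(\kappa)$-basis $(x_\alpha\otimes x_\alpha)$ with
$x_\alpha\in B_X$. For $p=\sum a_\alpha x_\alpha^2\in C(K)$ and $s,t\in K$ we have
$$\sum a_\alpha x_\alpha(s)x_\alpha(t)=2p\Big(\frac{s+t}2\Big)-\frac{p(s)+p(t)}2.$$
Thus $\|\sum a_\alpha x_\alpha\otimes x_\alpha\|\leq3\|p\|$, and $(x_\alpha^2)_{\alpha<\kappa}$ is
an $\ell_1(\kappa)$-basis in $C(K)$.
\end{proof}

\section{Products with a factor carrying only small measures}

In this section we prove Theorems \ref{two-spaces}, \ref{products} and \ref{squares}. The common
idea is that once a marginal of small type is fixed, the corresponding factor can be replaced by
a small set of functions.

\subsection{Copies of $\ell_1(\kappa)$}

We start with a well-known observation.

\begin{lemma}\label{sum}
Let $\kappa$ be uncountable. If $Y_1\oplus Y_2$ contains $\ell_1(\kappa)$, then so does $Y_1$ or $Y_2$.
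\end{lemma}

\begin{proof}
Take operators $T_i:\ell_1(\kappa)\to Y_i$ with $\|T_1v\|+\|T_2v\|\geq\|v\|$. If $Y_1$ does not
contain $\ell_1(\kappa)$, then $T_1$ is not bounded below on $\ell_1(\kappa\setminus A)$ for any
$A$ with $|A|<\kappa$. So we can choose $\kappa$ disjointly supported unit vectors $v_\xi$ with
$\|T_1v_\xi\|\leq1/2$. On their span we have $\|T_2v\|\geq\|v\|/2$.
\end{proof}

To fix the marginal in the next proof we use Shapirovski\u\i's method of irreducible maps and
local $\pi$-bases.

\begin{proof}[Proof of Theorem \ref{two-spaces}]
Sufficiency follows from Proposition \ref{quotient}(a) and the fact that $X$ and $Y$ embed into
$X\iten Y$. For necessity put $K=B_{X^*}$ and $L=B_{Y^*}$, and suppose that $X\iten Y$ contains
$\ell_1(\kappa)$. By symmetry it is enough to assume that all measures on $K$ have type less than
$\kappa$ and to prove that $Y$ contains $\ell_1(\kappa)$.

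After a small perturbation, passing to a subfamily and rescaling, we have an
$\ell_1(\kappa)$-basis with some constant $c>0$ of the form
$$z_\alpha=\sum_{i=1}^nx_\alpha^i\otimes y_\alpha^i,\qquad x_\alpha^i\in B_X,\ y_\alpha^i\in B_Y,$$
where $n$ does not depend on $\alpha$. By the Hahn--Banach theorem and Fact \ref{representation},
the compact set
$$\{(\lambda,\sigma)\in P(K\times L)\times\{-1,1\}^\kappa:
\lambda(z_\alpha)=c\sigma_\alpha\text{ for all }\alpha<\kappa\}$$
projects onto $\{-1,1\}^\kappa$. Let $S$ be a minimal closed subset of it which still projects
onto $\{-1,1\}^\kappa$. Let $p:S\to P(K)$ send $(\lambda,\sigma)$ to the marginal of $\lambda$ on $K$.

By Lemmas \ref{easy}(a) and \ref{types}(c), the space $p[S]$ does not map onto $[0,1]^\kappa$.
Fact \ref{known}(d) gives $\mu\in p[S]$ and a family $\mathcal V$ of fewer than $\kappa$ nonempty
open subsets of $p[S]$ such that every neighbourhood of $\mu$ includes a member of $\mathcal V$.
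For $V\in\mathcal V$, the projection of $S\setminus p^{-1}[V]$ is a proper closed subset of
$\{-1,1\}^\kappa$ by minimality. So it misses a nonempty cylinder $C_V$ determined by a finite
set $F_V$ of coordinates. The set $\Gamma=\kappa\setminus\bigcup_{V}F_V$ has cardinality $\kappa$.

Fix $\tau\in\{-1,1\}^\Gamma$ and let $S_\tau=\{(\lambda,\sigma)\in S:\sigma|\Gamma=\tau\}$. Each
$C_V$ contains an extension of $\tau$, so the compact set $p[S_\tau]$ meets each
$V\in\mathcal V$. Therefore $\mu\in p[S_\tau]$. In other words, there is
$\lambda_\tau\in P(K\times L)$ with marginal $\mu$ on $K$ such that
$\lambda_\tau(z_\alpha)=c\tau_\alpha$ for all $\alpha\in\Gamma$.

The type of $\mu$ is less than the regular cardinal $\kappa$. So there are
$\Delta\subseteq\Gamma$ of cardinality $\kappa$ and $x^1,\dots,x^n\in X$ such that
$\sum_i\mu(|x_\alpha^i-x^i|)\leq c/2$ for all $\alpha\in\Delta$. Put
$z_\alpha'=\sum_ix^i\otimes y_\alpha^i$. For all $\tau$ and all $\alpha\in\Delta$ we get
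$|\lambda_\tau(z_\alpha-z'_\alpha)|\leq c/2$, and so $\tau_\alpha\lambda_\tau(z_\alpha')\geq c/2$.
Thus $(z_\alpha')_{\alpha\in\Delta}$ is an $\ell_1(\kappa)$-basis. It is the image of the bounded
family $(y_\alpha^1,\dots,y_\alpha^n)_{\alpha\in\Delta}$ under an operator from $Y^n$ to
$X\iten Y$. Hence $Y^n$ contains $\ell_1(\kappa)$, and so does $Y$ by Lemma \ref{sum}.
\end{proof}

\subsection{Tightness of products}

Part (b) of the next proposition was proved by Pol for Eberlein compacta $K$ (\cite{pol-c}).

\begin{proposition}\label{small}
Let $K$ be a compact space, $Y$ a Banach space and $Z=C(K)\iten Y$.
\begin{enumerate}[label=(\alph*)]
\item $t(B_{Z^*})\leq\max\{\mt(K),\,t(P(K)),\,t(B_{Y^*})\}$.
\item If $K$ carries only separable measures and both $C(K)$ and $Y$ have property (C), then $Z$
has property (C).
\end{enumerate}
\end{proposition}

\begin{proof}
To each $\lambda\in P(K\times B_{Y^*})$ assign the pair $(\mu,T)$, where $\mu$ is the marginal of
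$\lambda$ on $K$ and $T=\lambda|Z$. These pairs form a compact convex set
$S\subseteq P(K)\times B_{Z^*}$, which projects onto $B_{Z^*}$ by Fact \ref{representation}. So it
suffices to estimate the tightness of $S$ in (a), and to show that $S$ has convex countable
tightness in (b). Every $(\mu,T)\in S$ satisfies
\begin{equation}\label{domination}
|T(f\otimes y)|\leq\|y\|\,\mu(|f|)\qquad\text{for }f\in C(K),\ y\in Y.
\end{equation}

Let $\tau$ be the maximum in (a), or $\tau=\omega$ in (b). Fix $s=(\mu,T)\in S$. Choose
$D\subseteq B_{C(K)}$ of cardinality at most $\tau$ whose span is dense in $L_1(\mu)$. Consider
the continuous affine map
$$\Phi:S\to P(K)\times(B_{Y^*})^D,\qquad
\Phi(\mu',T')=\big(\mu',(T'(f\otimes\cdot))_{f\in D}\big).$$
Suppose that $\Phi(\mu',T')=\Phi(s)$. Then $\mu'=\mu$, so by \eqref{domination} both
$T(f\otimes y)$ and $T'(f\otimes y)$ are continuous in $f$ for the norm of $L_1(\mu)$. They agree
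for $f\in D$, and hence $T'=T$. So $s$ is the only point of its fibre.

Now let $A\subseteq S$ and $s\in\overline A$, where in (b) the set $A$ is convex. Then
$\Phi(s)\in\overline{\Phi[A]}$. Fact \ref{known} gives $A_0\subseteq A$ of cardinality at most
$\tau$ such that $\Phi(s)\in\overline{\Phi[A_0]}=\Phi[\overline{A_0}]$. Therefore $s\in\overline{A_0}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{products}]
(a) We may assume that $\mt(K)\leq\mt(L)$. The upper bound is Proposition \ref{small}(a) with
$Y=C(L)$. For the lower bound note first that $P(K)$ and $P(L)$ embed into $P(K\times L)$. If
$\kappa\leq\mt(K)$ is an uncountable successor cardinal, then both $K$ and $L$ carry measures of
type at least $\kappa$. The adjoint of the operator in Proposition \ref{quotient}(b) then embeds
$[0,1]^\kappa$ into $P(K\times L)$, so $t(P(K\times L))\geq\kappa$. If $\mt(K)$ is uncountable,
it is the supremum of such $\kappa$.

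(b) Sufficiency is Proposition \ref{small}(b). Conversely, $C(K\times L)$ contains $C(K)$ and
$C(L)$. If both $K$ and $L$ carry nonseparable measures, then it also contains
$\ell_1(\omega_1)$ by Proposition \ref{quotient}(a), and so it fails property (C).
\end{proof}

\subsection{Property (C) of squares}

Frankiewicz, Plebanek and Ryll-Nardzewski proved that if $K$ carries only separable measures
and $C(K)$ has property (C), then $P(K)$ is countably tight (Theorem 3.2 of \cite{fpr}). The
following variant of their result shows that for a dual ball it is enough to control quadratic
functions.

\begin{proposition}\label{quadratic}
If $X\iten X$ has property (C), then $P(B_{X^*})$ is countably tight.
\end{proposition}

\begin{proof}
Put $K=B_{X^*}$ and $Z=X\iten X$. Define a continuous affine map $q:P(K)\to B_{Z^*}$ by
$q(\nu)(z)=\int z(s,s)\,d\nu(s)$. Let $A\subseteq P(K)$ and $\mu\in\overline A$.

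Since $Z$ does not contain $\ell_1(\omega_1)$, Theorem \ref{main} shows that $\mu$ is separable.
Choose a countable $E\subseteq B_X$ which is dense in $B_X$ for the norm of $L_2(\mu)$. Let
$(p_j)_{j\in\N}$ list all finite products of elements of $E$, regarded as functions on $K$.
For every $n\in\N$ the measure $\mu$ is in the closure of
$$A_n=\{\nu\in A:|\nu(p_j)-\mu(p_j)|<1/n\text{ for all }j\leq n\}.$$
By Fact \ref{known}(a) there is a countable $C_n\subseteq A_n$ such that $q(\mu)$ is in the closed
convex hull of $q[C_n]$. We will show that $\mu$ is in the closure of $\bigcup_nC_n$.

Fix $\eta>0$, elements $x_1,\dots,x_k\in B_X$, and monomials $f_1,\dots,f_l$ in $x_1,\dots,x_k$ of
degree at most $d$. Such monomials span a dense subspace of $C(K)$. So it is enough to find
$\nu\in\bigcup_nC_n$ with $|\nu(f_j)-\mu(f_j)|\leq(2d+1)\eta$ for all $j\leq l$.

Pick $e_1,\dots,e_k\in E$ such that the function $g=\sum_i(x_i-e_i)^2$ satisfies
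$\mu(g)<\eta^2$. Let $f_j'$ be obtained from $f_j$ by replacing each $x_i$ with $e_i$. Then
$|f_j-f_j'|\leq d\sqrt g$ on $K$. Choose $n>1/\eta$ so large that all $f_j'$ are among
$p_1,\dots,p_n$. For every $\nu\in P(K)$ we have $\nu(g)=q(\nu)(z)$, where
$z=\sum_i(x_i-e_i)\otimes(x_i-e_i)$. By the choice of $C_n$, some $\nu\in C_n$ satisfies
$\nu(g)<\eta^2$. For this $\nu$ we get
$$|\nu(f_j)-\mu(f_j)|\leq d\,\nu(\sqrt g)+|\nu(f_j')-\mu(f_j')|+d\,\mu(\sqrt g)\leq(2d+1)\eta,$$
as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{squares}]
Put $K=B_{X^*}$. Condition (1) implies (6) by Proposition \ref{quadratic}, and (6) implies (3) by
Fact \ref{known}(a). If (3) holds, then $C(K)$ does not contain $\ell_1(\omega_1)$. So $K$ carries
only separable measures by the last assertion of Corollary \ref{compact}. Since $X\iten Y$ is a
subspace of $C(K)\iten Y$, Proposition \ref{small} now shows that (3) implies (2) and that (6)
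implies (5). Taking first $Y=\R$ and then $Y=X$, we see that (2) implies (1) and that (5) implies
(4). Finally, (4) implies (1) by Fact \ref{known}(a).
\end{proof}

\section{A nonseparable measure without $L_1(\{0,1\}^{\omega_1})$}

In this section we assume {\sf CH} and prove Theorem \ref{example}. The compact space is built
by Haydon's method (\cite{haydon}, see also Section 3 of \cite{ks}). We arrange the successor
step so that the coordinate functions form a multiplicative system, and $X$ will be their closed
span.

By recursion on $\alpha\leq\omega_1$ we define compact sets $K_\alpha\subseteq\{-1,0,1\}^\alpha$
and measures $\mu_\alpha\in P(K_\alpha)$. The space $K_0$ is a singleton, and at limit stages we
take inverse limits. Given $K_\alpha$ and $\mu_\alpha$ with $\alpha<\omega_1$, use {\sf CH} to
list all $\mu_\alpha$-null Borel subsets of $K_\alpha$ as $(N_{\alpha,\xi})_{\xi<\omega_1}$. The
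preimages in $K_\alpha$ of the sets $N_{\gamma,\xi}$ with $\gamma,\xi\leq\alpha$ form a countable
family of null sets. Choose a closed $F_\alpha\subseteq K_\alpha$ which misses all of them and
has $\mu_\alpha(F_\alpha)\geq1/2$. Put
\begin{align*}
K_{\alpha+1}&=(K_\alpha\times\{0\})\cup(F_\alpha\times\{-1,1\}),\\
\mu_{\alpha+1}&=\big(\mu_\alpha|(K_\alpha\setminus F_\alpha)\big)\times\delta_0+
(\mu_\alpha|F_\alpha)\times\tfrac12(\delta_{-1}+\delta_1).
\end{align*}
Let $K=K_{\omega_1}$ and $\mu=\mu_{\omega_1}$. Let $e_\alpha\in C(K)$, for $\alpha<\omega_1$, be
the coordinate functions. Denote by $P$ the orthogonal projection of $L_2(\mu)$ onto their closed
span.

\begin{lemma}\label{properties}$ $
\begin{enumerate}[label=(\alph*)]
\item $(e_\alpha)_{\alpha<\omega_1}$ is a multiplicative system for $\mu$, and
$\|e_\alpha\|_2^2\geq1/2$.
\item $\|Pg\|_2\leq2\|g\|_{4/3}$ for every $g\in L_2(\mu)$.
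\item If $x=\sum a_\alpha e_\alpha$ is a finite sum and $\beta<\omega_1$, then
$\|\sum_{\alpha\geq\beta}a_\alpha e_\alpha\|\leq2\|x\|$ in $C(K)$.
\item If $\theta$ is a positive measure on $K$ singular to $\mu$, then there is $\beta<\omega_1$
such that $\theta(|e_\alpha|)=0$ for all $\alpha\geq\beta$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The measure $\mu_{\alpha+1}$ is invariant under changing the sign of the last coordinate.
So $\int e_F\,d\mu=0$ if $\max F=\alpha$. Moreover $\|e_\alpha\|_2^2=\mu_\alpha(F_\alpha)$.

(b) By (a), Lemma \ref{bessel} and Khintchine's inequality,
$$\Big\|\sum a_\alpha e_\alpha\Big\|_4\leq\Big\|\sum a_\alpha w_\alpha\Big\|_4\leq
3^{1/4}\Big(\sum a_\alpha^2\Big)^{1/2}\leq2\Big\|\sum a_\alpha e_\alpha\Big\|_2.$$
Hence $\|Pg\|_2^2=\langle g,Pg\rangle\leq\|g\|_{4/3}\|Pg\|_4\leq2\|g\|_{4/3}\|Pg\|_2$.

(c) A point of $K$ stays in $K$ when all its coordinates from $\beta$ on are replaced by $0$.
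So $\|\sum_{\alpha<\beta}a_\alpha e_\alpha\|\leq\|x\|$.

(d) The measure $\theta$ is concentrated on a $\mu$-null Baire set $E$, and Baire subsets of $K$
depend on countably many coordinates (see Section 2.2 of \cite{ks}). So $E$ is the preimage of
some $N_{\gamma,\xi}$. For $\alpha\geq\max\{\gamma,\xi\}$ the function $e_\alpha$ vanishes on $E$
by the choice of $F_\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{example}]
Let $X$ be the closed span of $\{e_\alpha:\alpha<\omega_1\}$ in $C(K)$. By Lemma
\ref{properties}(a), the image of $\mu$ under the evaluation map $K\to B_{X^*}$ is nonseparable.

Let $m$ be the product measure on $\{-1,1\}^{\omega_1}$. Suppose that there are $c>0$ and an
operator $J:L_1(m)\to X^*$ with $c\|g\|_1\leq\|Jg\|\leq\|g\|_1$ for all $g$. We will approximate
$J$ by a map into $L_2(\mu)$ and obtain a contradiction with Lemma \ref{properties}(b).

Define $u:X\to L_\infty(m)$ by $\langle ux,g\rangle=(Jg)(x)$. Since $L_\infty(m)$ is
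$1$-injective, $u$ extends to an operator on $C(K)$ of norm at most one. The adjoint of this
extension restricts to an operator $\tilde J:L_1(m)\to C(K)^*$ with $\|\tilde J\|\leq1$ and
$(\tilde Jg)|X=Jg$. Consider the measures $\sum_{E\in\mathcal E}|\tilde J\chi_E|$, where
$\mathcal E$ runs over finite measurable partitions. They form an upward directed family and have
norms at most one. Their supremum $\theta$ is a finite measure which satisfies
$|\tilde Jg|\leq\|g\|_\infty\theta$ for every simple function $g$.

Write $\theta=\psi\mu+\theta_s$ with $\theta_s$ singular to $\mu$. Choose $N$ such that
$\int_{\{\psi>N\}}\psi\,d\mu\leq c/8$. For a simple function $g$, let $Ag\in L_1(\mu)$ be the
density of the absolutely continuous part of $\tilde Jg$, and let $Tg=\chi_{\{\psi\leq N\}}Ag$.
The maps $A$ and $T$ are linear. The singular part of $\tilde Jg$ is dominated by
$\|g\|_\infty\theta_s$, and $|Ag|\leq\|g\|_\infty\psi$. Hence
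\begin{equation}\label{bounds}
\|Tg\|_1\leq\|g\|_1,\qquad\|Tg\|_\infty\leq N\|g\|_\infty,\qquad
\|Ag-Tg\|_1\leq\frac c8\|g\|_\infty.
\end{equation}

Take $\beta$ from Lemma \ref{properties}(d) for the measure $\theta_s$. The functions $ue_\alpha$
with $\alpha<\beta$ depend on a countable set $I$ of coordinates. We claim that
\begin{equation}\label{lower}
\|PTw_F\|_2\geq c/8\qquad\text{for every nonempty finite }F\subseteq\omega_1\setminus I.
\end{equation}
Since $\|Jw_F\|\geq c$, there is a finite sum $x=\sum a_\alpha e_\alpha$ with $\|x\|\leq1$ and
$(Jw_F)(x)\geq c/2$. Let $x'=\sum_{\alpha\geq\beta}a_\alpha e_\alpha$, so that $\|x'\|\leq2$ by
Lemma \ref{properties}(c). For $\alpha<\beta$ we have
$(Jw_F)(e_\alpha)=\langle ue_\alpha,w_F\rangle=0$. Also, $x'$ vanishes $\theta_s$-almost
everywhere. Therefore
$$\int x'\,Aw_F\,d\mu=(Jw_F)(x')=(Jw_F)(x)\geq c/2.$$
By \eqref{bounds} we get $\langle x',Tw_F\rangle\geq c/4$. As $Px'=x'$ and $\|x'\|_2\leq2$, this
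proves \eqref{lower}.

Now let $G\subseteq\omega_1\setminus I$ have $n$ elements. For $\epsilon\in\{-1,1\}^G$ put
$$g_\epsilon=\prod_{\alpha\in G}(1+\epsilon_\alpha w_\alpha)=\sum_{F\subseteq G}\epsilon_Fw_F.$$
Then $\|g_\epsilon\|_1=1$ and $\|g_\epsilon\|_\infty=2^n$. Lemma \ref{properties}(b) and
\eqref{bounds} give
$$\|PTg_\epsilon\|_2\leq2\|Tg_\epsilon\|_{4/3}\leq
2\|Tg_\epsilon\|_1^{3/4}\|Tg_\epsilon\|_\infty^{1/4}\leq2(N2^n)^{1/4}.$$
The functions $\epsilon\mapsto\epsilon_F$ are orthonormal. So averaging over $\epsilon$ and using
\eqref{lower} we obtain
$$(2^n-1)\frac{c^2}{64}\leq\sum_{F\subseteq G}\|PTw_F\|_2^2=
2^{-n}\sum_\epsilon\|PTg_\epsilon\|_2^2\leq4(N2^n)^{1/2}.$$
This is false for large $n$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{argyros} S. A. Argyros, \emph{On nonseparable Banach spaces},
Trans. Amer. Math. Soc. 270 (1982), 193--216.

\bibitem{tensor} A. Avil\'es, G. Mart\'\i nez-Cervantes, J. Rodr\'\i guez, A. Rueda Zoca,
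\emph{Topological properties in tensor products of Banach spaces},
J. Funct. Anal. 283 (2022); arXiv:2202.00371.

\bibitem{dk} M. D\v zamonja, K. Kunen,
\emph{Properties of the class of measure separable compact spaces},
Fund. Math. 147 (1995), 261--277.

\bibitem{fpr} R. Frankiewicz, G. Plebanek, C. Ryll-Nardzewski,
\emph{Between the Lindel\"of property and countable tightness},
Proc. Amer. Math. Soc. 129 (2001), 97--103.

\bibitem{fremlin} D. H. Fremlin,
\emph{On compact spaces carrying Radon measures of uncountable Maharam type},
Fund. Math. 154 (1997), 295--304.

\bibitem{hagler} J. Hagler, \emph{Some more Banach spaces which contain $\ell^1$},
Studia Math. 46 (1973), 35--42.

\bibitem{haydon} R. Haydon, \emph{On dual $L^1$-spaces and injective bidual Banach spaces},
Israel J. Math. 31 (1978), 142--152.

\bibitem{juhasz} I. Juh\'asz, \emph{Cardinal functions in topology -- ten years later},
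Mathematical Centre Tracts 123, Amsterdam, 1980.

\bibitem{ks} P. Koszmider, Z. Silber,
\emph{Countably tight dual ball with a nonseparable measure}, arXiv:2312.02750.

\bibitem{mp} W. Marciszewski, G. Plebanek, \emph{On measures on Rosenthal compacta},
J. Math. Anal. Appl. 385 (2012), 185--193.

\bibitem{pfa} G. Mart\'\i nez-Cervantes, A. Poveda,
\emph{On the property (C) of Corson and other sequential properties of Banach spaces},
arXiv:2303.02122.

\bibitem{pelczynski} A. Pe\l czy\'nski, \emph{On Banach spaces containing $L_1(\mu)$},
Studia Math. 30 (1968), 231--246.

\bibitem{prs} G. Plebanek, J. Rondo\v s, D. Sobota,
\emph{Complemented subspaces of Banach spaces $C(K\times L)$}, arXiv:2405.19120.

\bibitem{ps} G. Plebanek, D. Sobota,
\emph{Countable tightness in the spaces of regular probability measures},
Fund. Math. 229 (2015); arXiv:1405.2527.

\bibitem{pol-c} R. Pol, \emph{On a question of H. H. Corson and some related problems},
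Fund. Math. 109 (1980), 143--154.

\bibitem{pol-sd} R. Pol, \emph{Note on the spaces $P(S)$ of regular probability measures whose
topology is determined by countable subsets}, Pacific J. Math. 100 (1982), 185--201.

\bibitem{talagrand} M. Talagrand, \emph{Sur les espaces de Banach contenant $\ell^1(\tau)$},
Israel J. Math. 40 (1981), 324--330.

\end{thebibliography}

\end{document}
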